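# A short proof of well-posedness for linear-quadratic mean field games and master equations in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilli and Ricciardi proved global well-posedness and two verification theorems for linear-quadratic mean field games with common noise in a Hilbert space, and for their master equation. We derive all of these results from one product rule and one Riccati estimate. The proof uses no approximation of the generator and no existence theory for backward stochastic equations. It also removes two hypotheses from the non-self-adjoint case: the generator need not generate a group, and the terminal operator need not be coercive.

## 1. Introduction

### Previous results

Linear-quadratic mean field games (MFGs) in Hilbert spaces were studied without common noise by Federico, Ghilli and Gozzi [4] and, for small horizons, by Liu and Firoozi [9]. In [10], Liu and Firoozi treat common noise and arbitrary horizons, with more general diffusion coefficients and more special costs than those considered here. Yong [13] studies deterministic forward-backward evolution equations and their decoupling by mild Riccati solutions. Both [10] and [13] use Yosida approximations.

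Our subject is the main result of Ghilli and Ricciardi [6]. It gives existence, uniqueness and bounds for mild solutions of the MFG system and of the master equation (Theorems 6.1, 6.2 and 7.1), together with verification (Theorems 8.1 and 8.2). To my knowledge, theirs is the only previous proof in this generality. It has three main components.

1. **Two separate Riccati estimates.** The self-adjoint case uses a positivity theorem of Curtain and Pritchard [1]. The non-self-adjoint case linearizes the equation and inverts a fundamental solution, which requires a group and a coercive terminal operator.
2. **Yosida approximation.** This requires three stability theorems (Propositions 5.3, 5.6 and 5.8), a compactness lemma, and a passage to the limit in four of the five main proofs.
3. **Backward stochastic equations.** The theory of Hu and Peng [7] and martingale representation are used.

### What is new

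Proposition 3 replaces the first component by a single estimate, valid for every $C_0$-semigroup and every nonnegative terminal form. Its key point is that the energy dissipated along a closed-loop trajectory controls the feedback term in the *forward* equation. The state equation is therefore never solved backward.

Lemma 2, a product rule proved by Fubini's theorem, replaces the second component. The third is not needed: the backward processes are given by formulas, and their uniqueness follows by conditioning.

We obtain all five theorems under weaker hypotheses. No result of [6] is used. Its auxiliary approximation results become unnecessary and are not reproved.

### Credit for ideas

Differentiating the pairing of state and costate is the classical monotonicity method [5, 8, 12, 13], also used in [6]. Applying Itô's formula to $\tau\mapsto e^{(\vartheta-\tau)A}X_\tau$ is the idea behind the mild Itô formula of Da Prato, Jentzen and Röckner [2]. Proving uniqueness by comparison with a decoupling field goes back at least to [11]. The coefficient systems and the substitution $K=P+\Upsilon$ are taken from [6].

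## 2. The theorem

### Data

Let $H,V,\Xi,\Xi_0$ be separable real Hilbert spaces. Let $W,W^0$ be independent cylindrical Wiener processes on $\Xi,\Xi_0$, and put $\mathbf W=(W,W^0)$. The completed filtrations of $\mathbf W$ and $W^0$ are $(\mathscr F_t)$ and $(\mathscr F^0_t)$.

Fix $T>0$. Let $A$ generate a $C_0$-semigroup on $H$, and put $m_A=\sup_{0\le t\le T}\|e^{tA}\|$. The initial distribution $m_0\in\mathcal P_2(H)$ has mean $\bar m_0$.

Given the conditional population mean $Y$, an agent chooses a square-integrable, $(\mathscr F_t)$-progressive, $V$-valued control $\alpha$. Her state is the mild solution of
$$
dX=(AX+B\alpha+B_0Y)\,d\tau+\sigma\,dW+\sigma_0\,dW^0,\qquad X_t=x.
$$
Her cost is
$$
J(t,x,\alpha)=\mathbb E\Big[\int_t^T L(\alpha,X,Y)\,d\tau+G(X_T,Y_T)\,\Big|\,\mathscr F_t^0\Big],
$$
where
$$
\begin{aligned}
L(\alpha,x,y)={}&\tfrac12\langle R_0\alpha,\alpha\rangle+\langle\alpha,L_0^*x+M_0^*y+\theta_0\rangle\\
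&+\tfrac12\langle Q_0x,x\rangle+\langle S_0y,x\rangle+\tfrac12\langle Z_0y,y\rangle+\langle\eta_0,x\rangle+\langle\zeta_0,y\rangle+\lambda_0,\\
G(x,y)={}&\tfrac12\langle Q_Tx,x\rangle+\langle S_Ty,x\rangle+\tfrac12\langle Z_Ty,y\rangle+\langle\eta_T,x\rangle+\langle\zeta_T,y\rangle+\lambda_T .
\end{aligned}
$$
All operators other than $A$ are bounded. The coefficients are deterministic and norm-continuous in time, and we usually omit the time variable. The coefficients $\sigma,\sigma_0$ are continuous in the Hilbert–Schmidt norm $\|\cdot\|_2$. The operators $R_0,Q_0,Z_0,Q_T,Z_T$ are self-adjoint, and $R_0\ge\delta_RI$ for some $\delta_R>0$.

Put
$$
\begin{gathered}
\mathcal B=BR_0^{-1}B^*,\quad D_1=BR_0^{-1}L_0^*,\quad D_2=B_0-BR_0^{-1}M_0^*,\quad c_3=BR_0^{-1}\theta_0,\\
Q=Q_0-L_0R_0^{-1}L_0^*,\quad S=S_0-L_0R_0^{-1}M_0^*,\quad Z=Z_0-M_0R_0^{-1}M_0^*,\\
\eta=\eta_0-L_0R_0^{-1}\theta_0,\quad \zeta=\zeta_0-M_0R_0^{-1}\theta_0,\quad \lambda=\lambda_0-\tfrac12\langle R_0^{-1}\theta_0,\theta_0\rangle .
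\end{gathered}
$$
Note that $\mathcal B$ is self-adjoint and nonnegative. The Hamiltonian, without its term $-\langle Ax,p\rangle$, is
$$
\begin{aligned}
h(x,p,y)={}&\tfrac12\langle\mathcal Bp,p\rangle+\langle D_1x-D_2y+c_3,p\rangle\\
&-\tfrac12\langle Qx,x\rangle-\langle Sy,x\rangle-\tfrac12\langle Zy,y\rangle-\langle\eta,x\rangle-\langle\zeta,y\rangle-\lambda .
\end{aligned}
$$
With $a(x,p,y)=-R_0^{-1}(B^*p+L_0^*x+M_0^*y+\theta_0)$, completing the square gives
$$
h(x,p,y)+\langle p,B\alpha+B_0y\rangle+L(\alpha,x,y)=\tfrac12\big|R_0^{1/2}(\alpha-a(x,p,y))\big|^2. \tag{1}
$$

### Notation for mild equations

Let each of $(H_1,A_1)$ and $(H_2,A_2)$ be either $(H,A)$ or $(\mathbb R,0)$. For $M\in\mathcal L(H_1,H_2)$ put $\mathcal T_tM=e^{tA_2^*}Me^{tA_1}$. For bounded, strongly measurable, $\mathcal L(H_1,H_2)$-valued functions $\Lambda,N$ on $[t_0,T]$, we write $\mathcal D\Lambda=N$ if
$$
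\Lambda(t)=\mathcal T_{T-t}\Lambda(T)-\int_t^T\mathcal T_{\vartheta-t}N(\vartheta)\,d\vartheta\qquad(t_0\le t\le T). \tag{2}
$$
Operator integrals are taken in the strong sense. Thus $\mathcal D$ is the mild form of $\Lambda'+A^*\Lambda+\Lambda A$ for operators, of $\psi'+A^*\psi$ for vectors, and of $\mu'$ for scalars.

Taking adjoints in (2) gives $\mathcal D\Lambda^*=N^*$. By dominated convergence, both $\Lambda$ and $\Lambda^*$ are strongly continuous.

For a continuous adapted process $X$, we write $\delta X=f\,d\tau+\Sigma\,d\mathbf W$ on $[t_0,T]$ if
$$
X_t=e^{(t-t_0)A}X_{t_0}+\int_{t_0}^te^{(t-\tau)A}(f\,d\tau+\Sigma\,d\mathbf W). \tag{3}
$$
Here $X_{t_0}$ is square integrable, $f$ is progressive and square integrable, and $\Sigma$ is deterministic and continuous in $\|\cdot\|_2$. For real-valued $X$, replace $A$ by $0$.

Finally, $\delta^*r=g\,d\tau+\Psi\,dW^0$ means that for every $t$, almost surely,
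$$
r_t=e^{(T-t)A^*}r_T-\int_t^Te^{(\tau-t)A^*}(g\,d\tau+\Psi\,dW^0).
$$
Identities between scalar differentials are understood after integration over $[t,T]$.

### The two notions of solution

The following are the "LQM mild solutions" of [6, Definitions 4.3 and 4.4], in the present notation.

A **mild solution of the master equation** is a function $(t,x,m)\mapsto U(t,x,\bar m)$, where $\bar m$ is the mean of $m$ and
$$
U(t,x,y)=\tfrac12\langle Px,x\rangle+\langle\Upsilon y,x\rangle+\langle\psi,x\rangle+\tfrac12\langle\Gamma y,y\rangle+\langle\phi,y\rangle+\mu. \tag{4}
$$
The operators $P,\Gamma$ must be self-adjoint, and the coefficients must solve
$$
\begin{aligned}
&\mathcal DP-PD_1-D_1^*P-P\mathcal BP+Q=0,&&P(T)=Q_T,\\
&\mathcal D\Upsilon+\Upsilon E-D_P^*\Upsilon+PD_2+S=0,&&\Upsilon(T)=S_T,\\
&\mathcal D\psi-D_P^*\psi-\Upsilon b-Pc_3+\eta=0,&&\psi(T)=\eta_T,\\
&\mathcal D\Gamma+\Gamma E+E^*\Gamma-\Upsilon^*\mathcal B\Upsilon+\Upsilon^*D_2+D_2^*\Upsilon+Z=0,&&\Gamma(T)=Z_T,\\
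&\mathcal D\phi+E^*\phi-(\Upsilon^*+\Gamma)b+D_2^*\psi+\zeta=0,&&\phi(T)=\zeta_T,\\
&\mathcal D\mu+\chi-\tfrac12\langle\mathcal B\psi,\psi\rangle-\langle c_3,\psi\rangle-\langle b,\phi\rangle+\lambda=0,&&\mu(T)=\lambda_T.
\end{aligned}\tag{5}
$$
We have used the abbreviations
$$
\begin{gathered}
D_P=D_1+\mathcal BP,\qquad E=D_2-D_P-\mathcal B\Upsilon,\qquad b=\mathcal B\psi+c_3,\\
\chi_P=\tfrac12\operatorname{tr}(\sigma^*P\sigma)+\tfrac12\operatorname{tr}(\sigma_0^*P\sigma_0),\qquad
\chi=\chi_P+\operatorname{tr}(\sigma_0^*\Upsilon\sigma_0)+\tfrac12\operatorname{tr}(\sigma_0^*\Gamma\sigma_0).
\end{gathered}
$$

A **mild solution of the MFG system** is a tuple $(P,Y,r,Z^r,s,Z^s)$ in which $P$ solves the first equation of (5) and
$$
\delta Y=\big((D_2-D_P)Y-\mathcal Br-c_3\big)\,d\tau+\sigma_0\,dW^0,\qquad Y_0=\bar m_0, \tag{6}
$$
$$
\delta^*r=\big(D_P^*r-(PD_2+S)Y+Pc_3-\eta\big)\,d\tau+Z^r\,dW^0,\qquad r_T=S_TY_T+\eta_T, \tag{7}
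$$
$$
ds=\big(h(0,r,Y)-\chi_P-\operatorname{tr}(\sigma_0^*Z^r)\big)\,d\tau+\langle Z^s,dW^0\rangle,\qquad s_T=G(0,Y_T). \tag{8}
$$
All five processes are $(\mathscr F^0_t)$-progressive, and $Y\in L^2(\Omega;C([0,T];H))$. The processes $r,Z^r,s,Z^s$ are square integrable on $[0,T]\times\Omega$, with values in $H$, $\mathcal L_2(\Xi_0,H)$, $\mathbb R$ and $\Xi_0$ respectively. As usual, $r,s$ are identified up to modification, and $Z^r,Z^s$ up to $dt\otimes d\mathbb P$-null sets. We put
$$
u(t,x)=\tfrac12\langle P(t)x,x\rangle+\langle r_t,x\rangle+s_t .
$$

### Statement

For a possibly non-self-adjoint operator $M$, we write $M\ge0$ if $\langle Mx,x\rangle\ge0$ for all $x$.

**Theorem.** *Assume that $Q\ge0$ and $Q_T\ge0$, and that one of the following holds.*

* **(M)** *$Q_T+S_T\ge0$, and there is $\beta\in\mathbb R$ such that, at all times and for all $x,p\in H$,*
$$\langle(Q+S)x,x\rangle-\langle D_2x,p\rangle+\langle\mathcal Bp,p\rangle\ge2\beta\langle x,p\rangle .$$
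* **(O)** *$Q+S=0$ and $Q_T+S_T=0$.*

*Then:*

1. *The master equation has a unique mild solution. Its six coefficients are strongly continuous and bounded by a constant $c$.*
2. *The MFG system has a unique mild solution. For every $1\le n<\infty$,*
$$\mathbb E\sup_{t\le T}\big(|Y_t|+|r_t|+\|Z^r_t\|_2+|s_t|+|Z^s_t|\big)^n\le c_n .$$
3. *We have $u(t,x)=U(t,x,Y_t)$. More precisely,*
$$
r=\Upsilon Y+\psi,\quad Z^r=\Upsilon\sigma_0,\quad s=\tfrac12\langle\Gamma Y,Y\rangle+\langle\phi,Y\rangle+\mu,\quad Z^s=\sigma_0^*(\Gamma Y+\phi). \tag{9}
$$
4. *For every $t,x,\alpha$, we have $u(t,x)\le J(t,x,\alpha)$ almost surely. Almost sure equality holds exactly for the control $\alpha=a(X,PX+r,Y)$, where*
$$
\delta X=(-D_PX+D_2Y-\mathcal Br-c_3)\,d\tau+\sigma\,dW+\sigma_0\,dW^0,\qquad X_t=x. \tag{10}
$$

*The constants depend only on $T$, $m_A$, $\delta_R$, the norms of the coefficients, and $\beta$ in case (M). The constant $c_n$ also depends on $n$ and $|\bar m_0|$.*

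This covers all three alternatives in [6, Assumption 3.5].

* In case (2-a), $D_2=d_2I$, and $Q+S$ and $Q_T+S_T$ are self-adjoint and nonnegative. Then (M) holds with $\beta=-d_2/2$.
* Case (2-b) is (M) with the additional requirements that $A$ generate a group and that $Q_T+S_T$ be coercive.
* Case (2-c) is (O).

The extension is strict. Let $A$ be the Dirichlet Laplacian on $H=V=L^2(0,1)$. Take $B=R_0=Q_0=I$, $L_0=M_0=Q_T=S_T=0$, $\|B_0\|\le2$, and $S_0=-S_0^*\ne0$. Then (M) holds with $\beta=0$, but none of the three alternatives does.

## 3. Calculus for mild solutions

Besides the Itô isometry, we use three textbook facts from [3, Chapter 4 and Proposition 7.3].

* **Itô's product formula.** For ordinary Hilbert-valued Itô processes $dV^i=g_i\,d\tau+\Psi_i\,d\mathbf W$,
$$d\langle V^1,V^2\rangle=\langle dV^1,V^2\rangle+\langle V^1,dV^2\rangle+\operatorname{tr}(\Psi_2^*\Psi_1)\,d\tau.$$
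* **Stochastic Fubini.** Integration in $d\vartheta$ and in $d\mathbf W_\tau$ commute for a jointly measurable family of predictable integrands satisfying $\int(\mathbb E\int\|\Psi(\vartheta,\tau)\|_2^2\,d\tau)^{1/2}d\vartheta<\infty$.
* **Maximal inequality.** The stochastic convolution $I_t=\int_{t_0}^te^{(t-\tau)A}\Sigma\,d\mathbf W$ in (3) has a continuous version. For $1\le n<\infty$, it satisfies $\mathbb E\sup_t|I_t|^n\le c(n,T,m_A)\sup_\tau\|\Sigma_\tau\|_2^n$.

In this section and the next, operator coefficients are deterministic, bounded and strongly measurable. We write $\|\cdot\|_\infty$ for the supremum in time of the operator norm.

**Lemma 1 (Picard iteration).**

(a) *The equation $\mathcal D\Lambda=N_0+N_1\Lambda+\Lambda N_2+\Lambda N_3\Lambda$, with $\Lambda(T)$ given, has at most one solution on each interval $[t_0,T]$. If all such solutions obey a bound independent of $t_0$, there is a solution on $[0,T]$. Such a bound holds when $N_3=0$.*

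(b) *The equation $\delta X=(CX+f)\,d\tau+\Sigma\,d\mathbf W$, with $X_{t_0}$ given, has a unique solution. It satisfies*
$$
\sup_t|X_t|\le e^{m_AT\|C\|_\infty}\Big(m_A|X_{t_0}|+m_A\int_{t_0}^T|f|\,d\tau+\sup_t|I_t|\Big). \tag{11}
$$

*Proof.* (a) The right side of the equation is bounded and Lipschitz on bounded sets of operators, uniformly in time. Gronwall's inequality in (2) gives uniqueness, and also the bound when $N_3=0$.

Suppose a terminal value has norm at most $R$. Consider the Banach space of strongly continuous functions with the norm $\|\cdot\|_\infty$. On a short time interval, the right side of (2) is a contraction of the closed ball of radius $m_A^2R+1$. The admissible length depends only on $R$, $m_A$ and the $\|N_i\|_\infty$. Solutions on adjacent intervals concatenate by the semigroup law. With an a priori bound, we therefore reach $0$ in finitely many steps.

(b) For almost every $\omega$, this is a linear Volterra equation with bounded kernel and continuous forcing. Picard iteration converges and preserves adaptedness. Gronwall's inequality gives uniqueness and (11). ∎

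The next lemma says that products of mild solutions can be differentiated as though $A$ were zero.

**Lemma 2 (product rule).** *On $[t,T]$, let $\mathcal D\Lambda=N$, and let $\delta X^i=f_i\,d\tau+\Sigma_i\,d\mathbf W$ in $H_i$ for $i=1,2$. Then*
$$
d\langle\Lambda X^1,X^2\rangle=\langle NX^1,X^2\rangle\,d\tau+d\mathcal I_\tau[\Lambda(\tau)],
$$
*where*
$$
\begin{aligned}
d\mathcal I_\tau[M]={}&\big(\langle Mf_1,X^2\rangle+\langle MX^1,f_2\rangle+\operatorname{tr}(\Sigma_2^*M\Sigma_1)\big)\,d\tau\\
&+\langle\Sigma_1^*M^*X^2+\Sigma_2^*MX^1,d\mathbf W\rangle .
\end{aligned}
$$

*Proof.* Fix $\vartheta\in[t,T]$ and $M\in\mathcal L(H_1,H_2)$. By (3) and the semigroup law, $V^i_\tau=e^{(\vartheta-\tau)A_i}X^i_\tau$ is an ordinary Itô process on $[t,\vartheta]$, with
$$
dV^i_\tau=e^{(\vartheta-\tau)A_i}(f_i\,d\tau+\Sigma_i\,d\mathbf W).
$$
Itô's product formula for $MV^1$ and $V^2$ gives
$$
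\langle MX^1_\vartheta,X^2_\vartheta\rangle-\langle(\mathcal T_{\vartheta-t}M)X^1_t,X^2_t\rangle=\int_t^\vartheta d\mathcal I_\tau[\mathcal T_{\vartheta-\tau}M]. \tag{12}
$$

Take (12) with $\vartheta=T$ and $M=\Lambda(T)$. From it subtract the integral over $\vartheta\in[t,T]$ of (12) with $M=N(\vartheta)$. By (2), the left side becomes
$$
\langle\Lambda(T)X^1_T,X^2_T\rangle-\langle\Lambda(t)X^1_t,X^2_t\rangle-\int_t^T\langle NX^1,X^2\rangle\,d\vartheta .
$$
On the right side, the stochastic integrands are bounded by a constant times $|X^1_\tau|+|X^2_\tau|$. The drift integrands are bounded by a constant times $1+|f_1||X^2|+|X^1||f_2|$. Both bounds are uniform in $\vartheta$, so the ordinary and stochastic Fubini theorems apply. Since $d\mathcal I_\tau[M]$ is linear in $M$, the right side becomes
$$
\int_t^Td\mathcal I_\tau\Big[\mathcal T_{T-\tau}\Lambda(T)-\int_\tau^T\mathcal T_{\vartheta-\tau}N(\vartheta)\,d\vartheta\Big]=\int_t^Td\mathcal I_\tau[\Lambda(\tau)]. \qquad∎
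$$

Taking $H_1=\mathbb R$ and $X^1\equiv1$ gives the rule for linear terms $\langle\psi,X\rangle$.

## 4. The Riccati estimate

**Proposition 3.** *Let $C,D,N,\mathcal B$ be $\mathcal L(H)$-valued coefficients with $\mathcal B=\mathcal B^*$ and $\|\mathcal B\|_\infty\le\nu$, where $\nu>0$. Let $K_T\in\mathcal L(H)$. Suppose that $K_T\ge0$ and that, at all times,*
$$
q(x,p):=\langle Nx,x\rangle-\langle Dx,p\rangle+\langle\mathcal Bp,p\rangle\ge0\qquad(x,p\in H).
$$
*Then the equation*
$$
\mathcal DK+K(C+D)+C^*K-K\mathcal BK+N=0,\qquad K(T)=K_T, \tag{13}
$$
*has a unique solution on $[0,T]$. It satisfies $\|K\|_\infty\le2\gamma+\nu T\gamma^2$, where*
$$
\gamma=c_0^2c_1,\qquad c_0=m_Ae^{m_AT(\|C\|_\infty+\|D\|_\infty)},\qquad c_1=\|K_T\|+T\|N\|_\infty .
$$

*Proof.* For $x,p\in H$ put $w=\mathcal Bp-\frac12Dx$. Since $\mathcal B$ is self-adjoint,
$$
0\le q(x,p-w/\nu)=q(x,p)-\frac2\nu|w|^2+\frac1{\nu^2}\langle\mathcal Bw,w\rangle\le q(x,p)-\frac1\nu|w|^2 .
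$$
Thus
$$
|w|^2\le\nu\,q(x,p). \tag{14}
$$

By Lemma 1(a), it suffices to bound $K(t)$ when $K$ solves (13) on $[t,T]$. Fix a unit vector $\xi$ and put $\kappa=|K(t)\xi|$. Define the closed-loop trajectory and its costate by
$$
\delta x=(C+D-\mathcal BK)x\,d\tau,\qquad x_t=\xi,\qquad p=Kx.
$$
For any deterministic $z$ with $\delta z=f\,d\tau$, Lemma 2 and (13) give
$$
d\langle p,z\rangle=\big(\langle p,f-Cz\rangle-\langle Nx,z\rangle\big)\,d\tau. \tag{15}
$$
We apply this identity twice.

First take $z=x$. Then (15) reads $d\langle p,x\rangle=-q(x,p)\,d\tau$, so
$$
\int_t^Tq(x,p)\,d\tau=\langle K(t)\xi,\xi\rangle-\langle K_Tx_T,x_T\rangle\le\kappa .
$$
The equation for $x$ can be written as $\delta x=\big((C+\tfrac12D)x-w\big)d\tau$. Hence (11), (14) and the Cauchy–Schwarz inequality give
$$
\sup_\tau|x_\tau|\le c_0\big(1+\sqrt{\nu T\kappa}\,\big). \tag{16}
$$

Next let $\delta z=Cz\,d\tau$, with $z_t=k$ a unit vector. Then $\sup_\tau|z_\tau|\le c_0$ by (11), and (15) gives
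$$
\langle K(t)\xi,k\rangle=\langle K_Tx_T,z_T\rangle+\int_t^T\langle Nx,z\rangle\,d\tau\le c_0c_1\sup_\tau|x_\tau| .
$$
Taking the supremum over $k$ and using (16), we obtain
$$
\kappa\le\gamma\big(1+\sqrt{\nu T\kappa}\,\big)\le\gamma+\tfrac12\kappa+\tfrac12\nu T\gamma^2 .
$$
Therefore $\kappa\le2\gamma+\nu T\gamma^2$. ∎

## 5. Proof of the theorem

### Step 1. The master equation

Proposition 3 with $(C,D,N,K_T)=(-D_1,0,Q,Q_T)$ gives a unique $P$. Its adjoint solves the same equation, so $P=P^*$.

Adding the first two equations of (5) shows that $\Upsilon$ solves the second if and only if $K=P+\Upsilon$ solves
$$
\mathcal DK+K(D_2-D_1)-D_1^*K-K\mathcal BK+Q+S=0,\qquad K(T)=Q_T+S_T .
$$
Under (O), $K=0$ is a solution, and it is unique by Lemma 1(a). Under (M), apply Proposition 3 with
$$
C=-D_1-\beta I,\qquad D=D_2+2\beta I,\qquad N=Q+S.
$$
The terms containing $\beta$ cancel in (13), and $q\ge0$ is exactly the inequality in (M).

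The equations for $\psi,\Gamma,\phi,\mu$, taken in this order, are affine in their unknowns. Lemma 1(a) gives existence, uniqueness and bounds. Since $\Gamma^*$ solves the same equation as $\Gamma$, we have $\Gamma=\Gamma^*$. This proves part 1.

### Step 2. The forward-backward pair (6)–(7)

Let $\rho$ be any square-integrable, $(\mathscr F^0_t)$-progressive, $H$-valued process. Suppose that
$$
\delta Y=(EY-b-\mathcal B\rho)\,d\tau+\sigma_0\,dW^0,\qquad Y_0=\bar m_0, \tag{17}
$$
and put $\hat r=\Upsilon Y+\psi$. Then $\hat r_T=S_TY_T+\eta_T$.

Fix $t$ and $k\in H$. The function $z_\tau=e^{(\tau-t)A}k$ satisfies $\delta z=0$ on $[t,T]$. Apply Lemma 2 to $\langle\Upsilon Y,z\rangle+\langle\psi,z\rangle$, and let $k$ range over a countable dense set. This gives
$$
\delta^*\hat r=\big((\mathcal D\Upsilon)Y+\mathcal D\psi+\Upsilon(EY-b-\mathcal B\rho)\big)\,d\tau+\Upsilon\sigma_0\,dW^0 .
$$
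By the second and third equations of (5),
$$
\delta^*\hat r=\big(D_P^*\hat r-(PD_2+S)Y+Pc_3-\eta-\Upsilon\mathcal B\rho\big)\,d\tau+\Upsilon\sigma_0\,dW^0 . \tag{18}
$$

*Existence.* Solve (17) with $\rho=0$ by Lemma 1(b), and set $r=\hat r$ and $Z^r=\Upsilon\sigma_0$. Then (17) and (18) are (6) and (7). By (11) and the maximal inequality, $\sup_t|Y_t|$ has moments of all orders, bounded in terms of the data.

*Uniqueness.* Let $(Y,r,Z^r)$ be any solution of (6)–(7). Put $\rho=r-\Upsilon Y-\psi$ and $\Delta=Z^r-\Upsilon\sigma_0$. Then (6) is (17). Subtracting (18) from (7) gives
$$
\rho_t=-\int_t^Te^{(\tau-t)A^*}\big((D_P^*+\Upsilon\mathcal B)\rho\,d\tau+\Delta\,dW^0\big). \tag{19}
$$
Conditioning on $\mathscr F^0_t$ removes the stochastic integral, so
$$
\mathbb E|\rho_t|\le c\int_t^T\mathbb E|\rho_\tau|\,d\tau .
$$
By Gronwall's inequality, $\rho_t=0$ almost surely for every $t$. Hence $Y$ is the unique solution of (17) with $\rho=0$, and $r=\Upsilon Y+\psi$.

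The Itô isometry in (19) now shows that, for almost every $(\tau,\omega)$, we have $e^{(\tau-t)A^*}\Delta_\tau=0$ for all rational $t\in[0,\tau)$. Letting $t\uparrow\tau$ gives $\Delta=0$ almost everywhere.

From now on, $(Y,r,Z^r)$ denotes this unique solution.

### Step 3. The scalar equation (8)

The gradients of (4) are $U_x=Px+\Upsilon y+\psi$ and $U_y=\Upsilon^*x+\Gamma y+\phi$. Let $\mathcal DU$ be the polynomial (4) with $\mathcal D$ applied to each coefficient. Then
$$
\mathcal DU+\chi+\langle U_y,Ey-b\rangle-h(x,U_x,y)=0\qquad(x,y\in H). \tag{20}
$$
Indeed, the left side expands to a polynomial of the form (4), whose six coefficients are the six left sides in (5).

Put $s_\tau=U(\tau,0,Y_\tau)$. Lemma 2, applied term by term, gives
$$
ds=\big(\mathcal DU+\langle U_y,EY-b\rangle+\tfrac12\operatorname{tr}(\sigma_0^*\Gamma\sigma_0)\big)\,d\tau+\langle\sigma_0^*(\Gamma Y+\phi),dW^0\rangle ,
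$$
with $\mathcal DU$ and $U_y$ evaluated at $(\tau,0,Y_\tau)$. At this point $U_x=r_\tau$. By (20), the drift therefore equals
$$
h(0,r,Y)-\chi_P-\operatorname{tr}(\sigma_0^*Z^r).
$$
Since $U(T,\cdot,\cdot)=G$, the processes $s$ and $Z^s=\sigma_0^*(\Gamma Y+\phi)$ solve (8).

Any other solution $(\tilde s,\tilde Z^s)$ has the same drift and terminal value, so
$$
\tilde s_t-s_t=-\int_t^T\langle\tilde Z^s-Z^s,dW^0\rangle .
$$
Conditioning on $\mathscr F^0_t$ gives $\tilde s_t=s_t$. The Itô isometry then gives $\tilde Z^s=Z^s$.

We have proved existence, uniqueness and (9). The moment bounds follow from (9) and those for $Y$. This proves parts 2 and 3.

### Step 4. Verification

Fix $t,x,\alpha$, and let $X$ be the controlled state. Apply Lemma 2 to each term of $U(\tau,X_\tau,Y_\tau)$. The trace terms add up to $\chi$, so (20) gives
$$
\begin{aligned}
dU(\tau,X,Y)={}&\big(h(X,U_x,Y)+\langle U_x,B\alpha+B_0Y\rangle\big)\,d\tau\\
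&+\langle\sigma^*U_x,dW\rangle+\langle\sigma_0^*(U_x+U_y),dW^0\rangle .
\end{aligned}
$$
Here $U_x=PX+r$. The stochastic integrands are affine in $(X,Y)$ with bounded coefficients, hence square integrable.

Integrate over $[t,T]$ and condition on $\mathscr F^0_t\subset\mathscr F_t$. Using (1), $U(T,\cdot,\cdot)=G$ and $U(t,x,Y_t)=u(t,x)$, we obtain
$$
J(t,x,\alpha)=u(t,x)+\frac12\,\mathbb E\Big[\int_t^T\big|R_0^{1/2}\big(\alpha-a(X,PX+r,Y)\big)\big|^2d\tau\,\Big|\,\mathscr F^0_t\Big].
$$
Thus $J\ge u$, with almost sure equality if and only if $\alpha=a(X,PX+r,Y)$ almost everywhere.

Finally,
$$
Ba(X,PX+r,Y)+B_0Y=-D_PX+D_2Y-\mathcal Br-c_3,
$$
so this feedback turns the state equation into (10). By Lemma 1(b), equation (10) has a unique solution, and the resulting control is progressive and square integrable. This proves part 4 and completes the proof. ∎
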